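\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{On superintegrable systems with rational potentials\\ and constant Killing tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the maximally superintegrable rational potentials on a flat space of any dimension $n\ge2$ and any signature that have $n$ independent quadratic integrals with constant commuting coefficient matrices. The list contains the potentials that Tsiganov obtained from geodesic motion, and in indefinite signature it depends on arbitrary polynomials. Every system in it has $2n-1$ integrals polynomial in the momenta and stays maximally superintegrable after quantization. The order of the integrals is unbounded.
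\end{abstract}

\section{Introduction}
Our subject is the natural hamiltonian
\begin{equation}\label{ham}
H=\tfrac12\langle p,p\rangle+V(x),\qquad x,p\in\bC^n,
\end{equation}
with a rational potential $V$. Here $\langle\,,\rangle$ is a nondegenerate symmetric bilinear form, which we use to identify momenta with velocities. Real spaces of any signature are included by complexification. The Poisson bracket is normalized by $\{p,x\}=1$, and $DF=\{H,F\}$ is the time derivative of $F$.

An integrable system is superintegrable if it has more than $n$ independent integrals. We call $H$ \emph{maximally superintegrable} if it has $2n-1$ functionally independent rational integrals. No bound is placed on their order.

Tsiganov \cite{ts97} related additional integrals to the classical $r$-matrix method. If the second matrix of a Lax pair does not depend on the spectral parameter, then the traces of the products $L(\lambda)L(\mu)\cdots$ are conserved. By dressing the Lax matrix of geodesic motion he found the superintegrable potentials
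\begin{equation}\label{tspot}
V=V_K(q_1,\dots,q_K)+\sum_{j>K}\Big(q_j^2+\frac{\beta_j}{q_j^2}\Big),
\end{equation}
where $V_K$ is a fixed polynomial and the kinetic energy is indefinite for $K\ge2$. His condition is a sufficient one, and the independent integrals are not counted in \cite{ts97}.

Maximal superintegrability was later proved for families of Benenti systems \cite{bs05,bm17}. There is now a general theory of second order systems \cite{ksv23}, and Vollmer \cite{vo26} constructs such systems in every dimension from semisimple and nilpotent Frobenius algebras. In these works the integrals are at most quadratic, and in a given dimension the potentials depend on finitely many parameters. Integrals of higher order are known for anisotropic oscillators with inverse square terms \cite{ev08,rtw08}, and for many systems with two degrees of freedom \cite{elw20}, among them those of Drach type \cite{ts08,mpt11,cs14}.

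Our aim is a necessary and sufficient condition, valid for all dimensions and orders, in a class that contains (\ref{tspot}). We say that $H$ is of \emph{Cartesian type} if it has $n$ integrals
\[
\tfrac12\langle K_ip,p\rangle+V_{(i)}(x),\qquad i=1,\dots,n,
\]
where the $K_i$ are constant commuting self-adjoint operators and the vectors $K_1v,\dots,K_nv$ are independent for some $v$. In Euclidean space this means separability in Cartesian coordinates. In indefinite signature the $K_i$ may have Jordan blocks, as they do for (\ref{tspot}).

We find all maximally superintegrable hamiltonians of Cartesian type (Theorem \ref{main}). They arise from four one-dimensional potentials and from free motion by nilpotent deformations. In place of the single polynomial $V_K$ there appears a family that depends on arbitrary polynomials.

Two ingredients come from earlier work. Integrable systems with values in a Frobenius algebra were studied in \cite{sz14}, and such algebras underlie the non-diagonal St\"ackel theory of \cite{bkm26}. Isochronous potentials are classically described by a change of variable \cite{ur61}, and the real rational ones were found by Chalykh and Veselov \cite{cv05}. Lemma \ref{iso} below is a complex version of their theorem.

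Section 2 brings the hamiltonian to a normal form. Section 3 states the classification and proves that its conditions are necessary. In Section 4 we construct the integrals, the Lax matrices and the quantum symmetries. Examples are collected in Section 5.

\section{Method of the Frobenius algebras}
A Frobenius algebra is a finite-dimensional commutative associative unital algebra $\cA$ over $\bC$ with a linear form $\ve$ such that $\langle a,b\rangle=\ve(ab)$ is nondegenerate. It is a direct sum of local algebras $\cA_\alpha$, with units $1_\alpha$ and nilpotent maximal ideals $\gm_\alpha$. We drop the index $\alpha$ when only one summand is involved. An element of a local algebra is written as $x=x^0+\nu$, with scalar part $x^0\in\bC$ and $\nu\in\gm$. The \emph{components} of $x$ are its coordinates in a basis. Each of them has the form $\ve(ax)$.

A function $f\in\cA_\alpha\otimes\bC(z)$ is evaluated on $\cA_\alpha$ by the finite sum
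\[
f(x)=\sum_{k\ge0}f^{(k)}(x^0)\,\nu^k/k!\,.
\]
Rational functions $F(x,p)$ of two variables, with coefficients in $\cA_\alpha$, are evaluated in the same way. We call them functions over $\cA_\alpha$. The derivative of $F$ along $a\in\cA_\alpha$ in the first variable is $aF_x$. If $e_i$ and $e^i$ are dual bases, then $\sum_i\ve(ae_i)\ve(be^i)=\ve(ab)$. Therefore
\begin{equation}\label{br}
\{\ve(aF),\ve(bG)\}=\ve(ab\{F,G\}),\qquad \{F,G\}=F_pG_x-F_xG_p.
\end{equation}
We shall also use the fact that a nilpotent shift changes a differential by an exact one. If $f$ is an algebraic function and $\nu$ is a function with values in $\gm$, then
\begin{equation}\label{shift}
f(z+\nu)\,d(z+\nu)-f(z)\,dz=d\sum_{k\ge1}f^{(k-1)}(z)\,\nu^k/k!\,.
\end{equation}

Take a function $W_\alpha\in\cA_\alpha\otimes\bC(z)$ for each $\alpha$, and put
\begin{equation}\label{nf}
H=\sum_\alpha\ve(E_\alpha),\qquad E_\alpha=\tfrac12p_\alpha^2+W_\alpha(x_\alpha),\qquad x,p\in\cA.
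\end{equation}
By (\ref{br}), the $n=\dim\cA$ components of the $E_\alpha$ are in involution, and $H$ is of Cartesian type. On functions over $\cA_\alpha$ we have $D=\{E_\alpha,\cdot\}=p\,\partial_x-W_\alpha'\partial_p$.

For a maximally superintegrable system, the trajectory through a generic point lies on an irreducible algebraic curve $\Gamma$, a component of a level set of the integrals. The differential of time $dt$ is a rational form on $\Gamma$.

\begin{lemma}\label{normal}
Up to an additive constant, a maximally superintegrable hamiltonian (\ref{ham}) of Cartesian type has the form (\ref{nf}).
\end{lemma}
\begin{proof}
The unital algebra $\cA$ generated by the $K_i$ is commutative and has the cyclic vector $v$. Hence $a\mapsto av$ identifies it with $\bC^n$, and $\langle av,bv\rangle=\ve(ab)$ with $\ve(a)=\langle av,v\rangle$.

The condition on the $i$-th integral is $\nabla V_{(i)}=K_i\nabla V$, so $K_i$ commutes with the Hessian of $V$. Thus the rational map $\Phi=\nabla V$ has an $\cA$-linear differential. It follows that $\Phi_\alpha$ depends only on $x_\alpha$, and that $\partial_\nu^k\Phi_\alpha=\nu^k\partial_1^k\Phi_\alpha$ for $\nu\in\gm_\alpha$. Apply Taylor's formula from a line $\nu_0+\bC$ that does not lie in the polar set. This gives $\Phi_\alpha=f(x_\alpha)$ with $f\in\cA_\alpha\otimes\bC(z)$.

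Write $f=W'+\sum_jc_j/(z-z_j)$, with $W$ rational, $c_j\in\cA_\alpha$ and distinct $z_j\in\bC$. On $\Gamma$ the form $f(x)\,dx=-p\,dp$ is exact. By (\ref{shift}), so is $\sum_jc_j\,dx^0/(x^0-z_j)$. The function $x^0$ is not constant on $\Gamma$, so it takes each value $z_j$ on the completed curve. Taking residues, we get $c_j=0$.
\end{proof}

\section{One class of rational potentials}
Let $\gamma,\omega,\beta$ be nonzero complex numbers and let $Y_\pm=\omega X\pm\sqrt\beta/X$. To each of four potentials $U(X)$ we attach a linear space $N(U)\subset\bC(X)$:
\begin{equation}\label{table}
\begin{array}{l|l}
U&N(U)\\ \hline
\gamma X&\bC[X]\\[2pt]
\frac12\omega^2X^2&\bC[X^2]\oplus X^{-1}\bC[X^{-2}]\\[2pt]
\frac12\beta X^{-2}&\bC[X^{-2}]\oplus X\,\bC[X^2]\\[2pt]
\frac12\omega^2X^2+\frac12\beta X^{-2}&\bC[U]\oplus Y_+^{-1}\bC[Y_+^{-2}]\oplus Y_-^{-1}\bC[Y_-^{-2}]
\end{array}
\end{equation}
In every row $N(U)$ is the sum of $\bC[U]$ and the spaces $Y^{-1}\bC[Y^{-2}]$, where $Y$ runs through certain functions with $Y^2=2(U-c)$, $c\in\bC$. There is no such $Y$ in the first row. In the other rows they are $\omega X$, $\sqrt\beta/X$ and $Y_\pm$, respectively.

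A function $W\in\cA_\alpha\otimes\bC(z)$ will be called \emph{admissible} in the following two cases.
\begin{itemize}
\item[(I)] For some $U$ in (\ref{table}) and some $\psi\in\gm_\alpha\otimes N(U)$,
\begin{equation}\label{dress}
W\big(X+\psi(X)\big)=U(X).
\end{equation}
\item[(II)] $W\in\gm_\alpha\otimes\bC(z)$, and all residues of the forms $W^k\,dz$, $k\ge1$, vanish. In this case we put $U=0$.
\end{itemize}
In (I) the function $\psi$ is arbitrary. Since it is nilpotent, $X+\psi(X)$ is inverted in finitely many steps, and (\ref{dress}) determines $W$. In (II) there are finitely many conditions. The \emph{frequency} of $W$ is $\omega$ in the second and fourth rows of (\ref{table}), and zero otherwise.

\begin{theorem}\label{main}
Let $n\ge2$. A hamiltonian of Cartesian type with a rational potential is maximally superintegrable if and only if, up to a translation of $x$ and an additive constant, it has the form (\ref{nf}), where
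\begin{itemize}
\item[(a)] all the $W_\alpha$ are admissible, and
\item[(b)] their frequencies are either all zero, or all nonzero with rational ratios.
\end{itemize}
In this case it has $2n-1$ independent integrals that are polynomial in the momenta.
\end{theorem}

We first record how the motion in the potentials $U$ is linearized. Let $D\xi=\eta$, $D\eta=-U'(\xi)$ and $E=\frac12\eta^2+U(\xi)$. In the second and fourth rows of (\ref{table}) put, respectively,
\begin{equation}\label{ladder}
B^\pm=\eta\pm i\omega\xi,\quad\Omega=\omega;\qquad
B^\pm=(\eta\pm i\omega\xi)^2+\beta\xi^{-2},\quad\Omega=2\omega.
\end{equation}
Then $DB^\pm=\pm i\Omega B^\pm$, and $B^+B^-$ equals $2E$ or $4E^2-4\beta\omega^2$. For zero frequency we have $D\Theta=1$, where
\begin{equation}\label{time}
\Theta=-\eta/\gamma\quad\text{if }U=\gamma X,\qquad
\Theta=\xi\eta/(2E)\quad\text{otherwise.}
\end{equation}

The rest of this section proves the necessity of (a) and (b). By Lemma \ref{normal} we may start from (\ref{nf}). Fix a summand and let $U\in\bC(z)$ be the scalar part of $W$. For generic $e\in\bC$ consider the curve
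\[
C_e:\quad y^2=2\big(e-U(z)\big),
\]
with the zeros of $y$ and the poles of $W$ removed. If $U$ is constant, we take one of its two components. For $E\in\cA_\alpha$ with $E^0=e$ define
\[
\theta_E=\frac{dz}{\sqrt{2(E-W(z))}}\,,
\]
where the root has scalar part $y$. This is a regular form on $C_e$ with values in $\cA_\alpha$.

\begin{lemma}\label{per}
If $n\ge2$ and $H$ is maximally superintegrable, then the periods of $\theta_E$ are scalar and locally independent of $E$. Their span over $\mathbb Q$ is the same subspace of $\bC$ for all $\alpha$.
\end{lemma}
\begin{proof}
The $E_\alpha$ are constant on $\Gamma$. After removing finitely many points, we have a nonconstant map $\pi:\Gamma\to C_e$ given by $(z,y)=(x_\alpha^0,p_\alpha^0)$. On $\Gamma$ we have $1_\alpha\,dt=dx_\alpha/p_\alpha$, and by (\ref{shift}) this differs from $\pi^*\theta_{E_\alpha}$ by an exact form. A nonconstant map of irreducible curves is surjective on rational first homology. Hence the periods of $\theta_{E_\alpha}$ and of $1_\alpha\,dt$ have the same span over $\mathbb Q$. So for generic values of the $E_\alpha$ the periods are scalar, and their span does not depend on $\alpha$.

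A period $\Pi(E)$ is locally holomorphic, and its derivative along $a\in\cA_\alpha$ is $\Pi'(E)a$. All these derivatives are scalar. Taking $a=1_\alpha$ we see that $\Pi'$ is scalar. If $\gm_\alpha\ne0$, we take $0\neq a\in\gm_\alpha$ and obtain $\Pi'=0$.

If $\gm_\alpha=0$, there is a second summand, since $n\ge2$. Fix its energy. Then $\Pi(E)$ takes values in a countable set, so it is locally constant.
\end{proof}

By continuity, the first assertion holds whenever $e$ is generic, and in particular for $E=e$. The scalar part of $\theta_e$ is $dz/y$. This form is regular at all points of the completed curve that lie over finite $z$, so its cycles may pass through such points.

\begin{lemma}\label{iso}
Let $U\in\bC(z)$ be nonconstant, and let the periods of $dz/y$ be locally independent of $e$. Then, up to a translation and an additive constant, $U$ is in (\ref{table}).
\end{lemma}
\begin{proof}
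Suppose first that $U'$ has a finite zero, and normalize $U$ to vanish there. Choose a local coordinate $u$ with $U=u^k$, $k\ge2$. Put $e=\rho^k$ and $\zeta=e^{2\pi i/k}$, where the last $e$ is Euler's number. One period is
\[
2\int_\rho^{\zeta\rho}\frac{z'(u)\,du}{\sqrt{2(\rho^k-u^k)}}\,,
\]
with the path passing through $0$. As $\rho\to0$, it is asymptotic to a nonzero multiple of $(\zeta-1)\rho^{1-k/2}$. Hence $k=2$. Expanding in $\rho$, we then see that the even part of $z'(u)$ is constant. So $z=z(u)$ and $\tilde z=z(-u)$ satisfy
\begin{equation}\label{inv}
U(z)=U(\tilde z)=a(z-\tilde z)^2,\qquad a\ne0.
\end{equation}
These identities hold on the compact Riemann surface of the algebraic function $\tilde z(z)$. At a pole of $z-\tilde z$, one of $z,\tilde z$ has a pole of at least the same order. Therefore $U$ has a pole of order at most two at infinity. If it has no other pole, it is a quadratic polynomial.

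Let $b$ be a finite pole of $U$. At a point where $\tilde z=b$, the identity (\ref{inv}) forces $z=\infty$ and $U(z)\sim az^2$. At any pole of $z$ we now have $\tilde z=z\pm\sqrt{U(z)/a}$, where the root $z+O(1)$ is single-valued near infinity. The plus sign gives $\tilde z\sim2z$, which contradicts $U(\tilde z)=U(z)$. So $\tilde z(z)$ has only one branch at infinity, and is therefore rational. It is an involution that sends $\infty$ to $b$. Thus $(z-b)(\tilde z-b)$ is constant, and (\ref{inv}) gives the fourth row of (\ref{table}).

Suppose next that $U'$ has no finite zero. Then the map $U$ is branched only over $\infty$ and $U(\infty)$. So either $U$ is linear, or after normalization $U=bz^{-m}$. In the latter case the periods are homogeneous in $e$ of degree $-\frac12-\frac1m$, so they all vanish. The integral $I$ of $dz/y$ along the segment from $0$ to a zero of $y$ is nonzero. For odd $m$, the number $2I$ is a period. For even $m\ge4$, the number $2(1\pm\exp(2\pi i/m))I$ is a period for one of the signs. Hence $m=2$.
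\end{proof}

For $U$ in (\ref{table}), let $Q(e)=\prod(e-c)$, with one factor for each function $Y$. Thus $Q=1$ in the first row. For $U=0$ we put $Q(e)=e$.

\begin{lemma}\label{lin}
Let $U$ be in (\ref{table}) and $\psi\in\bC(X)$. The form $d\psi/y$ is exact on the curve $y^2=2(e-U(X))$ for generic $e$ if and only if $\psi\in N(U)$. In this case it has a primitive in $\bC(X)[y,e,Q(e)^{-1}]$.
\end{lemma}
\begin{proof}
For $\psi=U^k$ we have $d\psi/y=-k(e-\frac12y^2)^{k-1}dy$. For $\psi=Y^{1-2k}$, $k\ge1$, we use $y^2+Y^2=2(e-c)$ and the recursion
\[
d\big(yY^{1-2k}\big)=\Big[2(1-2k)(e-c)Y^{-2k}+(2k-2)Y^{2-2k}\Big]\frac{dY}y\,.
\]
This gives the required primitives for all $\psi\in N(U)$.

Conversely, let $d\psi/y$ be exact. The extension $\bC(X)/\bC(U)$ is generated by the square roots $Y$. Its Galois group acts on the curve and fixes $y$. Split $\psi$ and the primitive according to the characters of this group. It is then enough to treat
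\[
\psi=f(U),\qquad\psi=Y_+Y_-f(U),\qquad\psi=Yf(U),
\]
with rational $f$. The primitive lies in $\bC(U,y)$ times the corresponding factor $1$, $Y_+Y_-$ or $Y$.

In the first two cases take a large circle $|U|=r$, and $|e|>r$. The primitive is single-valued on this circle, so $\oint(e-U)^{-1/2}d\psi=0$. Expanding in $1/e$, we get $\oint U^kd\psi=0$ for all $k$. So the Laurent series of $\psi$ at $U=\infty$ has no negative powers, and $\psi\in\bC[U]$. In the second case this forces $f=0$.

In the third case $\psi=g(Y)$ with $g$ odd, and $g'(Y)\,dY/y$ has no residues on the conic $y^2+Y^2=2(e-c)$. Suppose that $g$ has a pole of order $l$ at $Y=a\ne0$. The residue there is a combination of the first $l$ derivatives of $(2(e-c)-Y^2)^{-1/2}$ at $a$. As a function of $e$, it contains $(2(e-c)-a^2)^{-l-1/2}$ with a nonzero coefficient, and the other terms are less singular. This is impossible, so $g$ is a Laurent polynomial.

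At $Y=\infty$ the residue of $Y^{2k}dY/y$ is a nonzero multiple of $(e-c)^k$ for $k\ge0$, and is zero for $k<0$. Hence $g\in Y^{-1}\bC[Y^{-2}]$.
\end{proof}

We can now derive (a). Suppose that $U$ is nonconstant. By Lemmas \ref{per} and \ref{iso}, we may assume that it is in (\ref{table}). Since $U'\ne0$ in $\bC(X)$, the equation (\ref{dress}) can be solved successively modulo the powers of $\gm$. It has a unique solution $\psi\in\gm\otimes\bC(X)$. By (\ref{shift}), the form $\theta_e$ differs by an exact form from
\[
\frac{dX}y+\frac{d\psi}y\,.
\]
The periods of the second term lie in $\gm$ and are scalar, so they vanish. Lemma \ref{lin}, applied to the components of $\psi$, gives $\psi\in\gm\otimes N(U)$.

If $U$ is constant, we may assume $U=0$. Then
\[
\theta_e=\frac1{\sqrt{2e}}\sum_{k\ge0}\binom{2k}k\frac{W^k\,dz}{(4e)^k}\,.
\]
Its residues lie in $\gm$, so they vanish for all $e$. This is condition (II).

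Finally, the periods of $\theta_e$ equal those of $dz/y$. For zero frequency, $dz/y=d\Theta$ is exact. For nonzero frequency, $dz/y=dB^+/(i\Omega B^+)$, and its periods span $(\pi/\omega)\mathbb Q$. The last assertion of Lemma \ref{per} now gives (b).

\section{Integrals of motion and Lax matrices}
Let $W$ be admissible. Denote by $R$ the ring of functions over $\cA_\alpha$ that become polynomial in $p$ after multiplication by a power of $Q(E)$.

\begin{lemma}\label{can}
There are $\xi,\eta\in R$, equal to $x,p$ modulo $\gm$, such that
\begin{equation}\label{model}
\tfrac12\eta^2+U(\xi)=E,\qquad D\xi=\eta,\qquad D\eta=-U'(\xi),\qquad\{\eta,\xi\}=1.
\end{equation}
\end{lemma}
\begin{proof}
In case (I) we use the variables $X,p$, where $x=X+\psi(X)$. Then
\[
E=\tfrac12p^2+U(X),\qquad D=(1+\psi')^{-1}D_U,\qquad D_U=p\,\partial_X-U'(X)\,\partial_p.
\]
Take the primitive from Lemma \ref{lin} and substitute $y=p$, $e=E$. This gives $G\in\gm R$ with $D_UG=\psi'(X)$. Shift along the flow of $D_U$ by the nilpotent time $G$:
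\begin{equation}\label{sharp}
F^\sharp=\sum_{k\ge0}G^k\,D_U^kF/k!\,.
\end{equation}
The map $F\mapsto F^\sharp$ is a ring homomorphism that fixes $E$, and
\[
D_U(F^\sharp)=(1+D_UG)(D_UF)^\sharp.
\]
Hence $D(F^\sharp)=(D_UF)^\sharp$. The functions $\xi=X^\sharp$ and $\eta=p^\sharp$ lie in $R$ and satisfy the first three relations.

In case (II), the functions $W^k$ have rational primitives $w_k$. We take $w_0=z$, and $w_k\in\gm^k\otimes\bC(z)$ for $k\geq1$. Put
\[
\eta=p\,(1-W/E)^{-1/2},\qquad\xi=\sum_{k\ge0}\binom{2k}k\frac{w_k(x)}{(4E)^k}\,.
\]
Both series are finite. Since $p^2=2(E-W)$, we have $\eta^2=2E$. Therefore $D\eta=0$, and termwise differentiation gives $D\xi=\eta$.

In both cases $\eta=D\xi=\{E,\xi\}=\eta\{\eta,\xi\}$, which is the last relation.
\end{proof}

The map $(x,p)\mapsto(\xi,\eta)$ is the identity modulo $\gm$, so it has a rational inverse. By (\ref{br}) it is canonical. It plays the part of the dressing in \cite{ts97}.

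Let us complete the proof of Theorem \ref{main}. Assume (a) and (b), and substitute $\xi,\eta$ into (\ref{ladder}) and (\ref{time}). The resulting functions lie in $R$. For each $\alpha$ choose the least $N\ge0$ such that
\[
\tilde B^\pm=Q(E)^NB^\pm\qquad\text{or}\qquad\tilde\Theta=Q(E)^N\Theta
\]
is polynomial in $p$. The brackets $\{E,\tilde B^+\}=i\Omega\tilde B^+$ and $\{E,\tilde\Theta\}=Q(E)^N$ are invertible at a generic point. So the components of the $E_\alpha$, together with those of the $\tilde B^+_\alpha$ or of the $\tilde\Theta_\alpha$, are $2n$ independent functions.

Suppose that the frequencies are nonzero. Choose their signs so that the $\Omega_\alpha$ are positive integer multiples of one number $\Omega$. Let $b_1,\dots,b_n$ be the components of the $\tilde B^+_\alpha$. Then $Db_j=im_j\Omega b_j$ with positive integers $m_j$. Take for $b_1$ the scalar part of $\tilde B_1^+$, and let $\bar b$ be the scalar part of $\tilde B^-_1$. The functions
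\begin{equation}\label{J1}
J_j=b_j^{m_1}\,\bar b^{\,m_j},\qquad j=2,\dots,n,
\end{equation}
are integrals. The product $b_1\bar b$ is a nonzero polynomial in $E_1^0$. Thus $J_j$ equals $b_j^{m_1}/b_1^{m_j}$ times a nonzero function of $E_1^0$.

Suppose that the frequencies are zero. Let $\tau_1,\dots,\tau_n$ be the components of the $\tilde\Theta_\alpha$, where $\tau_1$ is the scalar part of $\tilde\Theta_1$. The functions $d_j=D\tau_j$ are components of the $Q(E_\alpha)^N$. They are therefore integrals, and $d_1\ne0$. We get the integrals
\begin{equation}\label{J2}
J_j=\tau_jd_1-\tau_1d_j,\qquad j=2,\dots,n,
\end{equation}
which generalize the angular momenta of free motion.

In both cases the $J_j$ and the $n$ components of the $E_\alpha$ are independent and polynomial in the momenta. Theorem \ref{main} is proved. For a real hamiltonian, the real and imaginary parts of these functions provide $2n-1$ independent real integrals.

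\medskip
We now return to the $r$-matrix method. Suppose that all the frequencies are equal to $\omega$, possibly zero, and that no $U_\alpha$ is linear. Collect the constants $\beta_\alpha$, some of which may vanish, into an element $\beta\in\cA$. For any $\sigma\in\cA$ put
\[
S=\begin{pmatrix}\xi\eta&\xi^2\\-\eta^2-\beta\xi^{-2}&-\xi\eta\end{pmatrix},\qquad
L(\lambda)=\ve\Big(\frac S{\lambda-\sigma}\Big),\qquad
M=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix}.
\]
From (\ref{model}) we obtain $DS=[S,M]$ and $\{S_1,S_2\}=-2[P,S_1]$, where $P$ is the permutation matrix and the subscripts denote tensor factors. Using (\ref{br}) and partial fractions, we find
\begin{equation}\label{lax}
DL(\lambda)=[L(\lambda),M],\qquad
\{L_1(\lambda),L_2(\mu)\}=\Big[\frac{2P}{\lambda-\mu},\,L_1(\lambda)+L_2(\mu)\Big].
\end{equation}
If $\sigma$ generates $\cA$, then $L(\lambda)$ contains all the components of $S$. In general they are recovered by varying $\sigma$. So every such system has a Lax pair with the rational $r$-matrix and a second matrix independent of $\lambda$. For these systems the sufficient condition of \cite{ts97} is always met.

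The same potentials serve in quantum mechanics.

\begin{theorem}\label{quant}
For every potential in Theorem \ref{main}, the operator $\hat H=-\frac12\hbar^2\nabla^2+V$ commutes with $2n-1$ differential operators with rational coefficients. Their classical limits are independent, and $n$ of them commute pairwise.
\end{theorem}
\begin{proof}
Let $\hat f$ be the Weyl ordered operator with a symbol $f$ polynomial in the momenta. By Moyal's formula, the symbol of $(i/\hbar)[\hat f,\hat g]$ is $\{f,g\}$ plus contractions of the derivatives of $f$ and $g$ of odd orders $l\ge3$.

Let $f=\ve(aF)$ and $g=\ve(bG)$, where $F$ and $G$ are functions over $\cA_\alpha$. Put $\kappa=\sum_ie_ie^i$. Every contraction of order $l$ has the form
\[
\sum_{i_1,\dots,i_l}\ve(u\,e_{i_1}\cdots e_{i_l})\,\ve(v\,e^{i_1}\cdots e^{i_l})=\ve(uv\kappa^{l-1}).
\]
Now $\ve(\kappa a)$ is the trace of multiplication by $a$, so $\kappa\gm_\alpha=0$. If $\gm_\alpha\ne0$, it follows that $\kappa\in\gm_\alpha$ and $\kappa^2=0$. All the corrections then vanish.

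If $\gm_\alpha=0$, then $\xi=x$ and $\eta=p$. The functions $E,\tilde B^\pm,\tilde\Theta$ are at most quadratic in $p$, so their brackets with $E$ again have no corrections.

Consequently the operators corresponding to the components of the $E_\alpha$ commute with each other and with $\hat H$. For nonzero frequencies,
\[
[\hat H,\hat b_j]=\hbar m_j\Omega\,\hat b_j,\qquad[\hat H,\hat{\bar b}]=-\hbar m_1\Omega\,\hat{\bar b}.
\]
For zero frequencies,
\[
[\hat H,\hat\tau_j]=-i\hbar\,\hat d_j,\qquad[\hat H,\hat d_j]=[\hat d_j,\hat d_k]=0.
\]
Hence the expressions (\ref{J1}) and (\ref{J2}), with each factor replaced by its operator, commute with $\hat H$.
\end{proof}

\section{Examples}
Let us first recover (\ref{tspot}). Take $\cA=\bC[t]/(t^K)\oplus\bC^{n-K}$. On the first summand let $\ve$ be the coefficient of $t^{K-1}$, and write $x=q_1+q_2t+\dots+q_Kt^{K-1}$. Choose
\[
U=2X^2,\qquad\psi=\frac{\sqrt{1+t^2X^2}-1}t=\frac{tX^2}2-\frac{t^3X^4}8+\cdots.
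\]
Then (\ref{dress}) gives
\[
2W=\frac{x^2(2+tx)^2}{(1+tx)^2}=4x^2-4tx^3+5t^2x^4-\cdots.
\]
For $K=1,2,3$ the polynomials $\ve(2W)$ are
\[
4q_1^2,\qquad8q_1q_2-4q_1^3,\qquad8q_1q_3+4q_2^2-12q_1^2q_2+5q_1^4.
\]
On the other summands take $2W=q_j^2+\beta_j/q_j^2$. The frequencies are $2$ and $1$, so the system is maximally superintegrable for all $K$ and $n$.

These are the potentials listed in \cite{ts97}, except that for $K=2,3$ the polynomial is printed there with the opposite sign. For $n>K$, condition (b) fixes this sign relative to that of the corresponding kinetic term. Thus (\ref{tspot}) comes from one particular $\psi$, whereas any element of $t\,\bC[t]\otimes N(U)$ is allowed.

\medskip
The second example lives on Minkowski space of any dimension $n\ge2$. Take
\[
\cA=\bR\oplus\bR^{n-2}\oplus\bR s,\qquad rr'=(r,r')\,s,\qquad rs=s^2=0\qquad(r,r'\in\bR^{n-2}),
\]
and let $\ve$ be the coefficient of $s$. For $x=x_0+r+x_1s$ we have $\langle x,x\rangle=2x_0x_1+|r|^2$.

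Let $U=\frac12X^2$ and $\psi=-(f(X)+s\,g(X))/X$, where $f$ takes values in $\bR^{n-2}$. Solving (\ref{dress}), we find
\begin{equation}\label{mink}
V=x_0x_1+\tfrac12|r|^2+\big(f'(x_0),r\big)+\frac d{dx_0}\,\frac{|f(x_0)|^2}{2x_0}+g(x_0).
\end{equation}
By Theorem \ref{main}, this potential is maximally superintegrable whenever $g$ and the components of $f$ lie in $z\,\bR[z^2]\oplus\bR[z^{-2}]$. So it contains $n-1$ arbitrary Laurent polynomials of this form.

If $f$ and $g$ are odd polynomials, then the map $(x,p)\mapsto(\xi,\eta)$ and its inverse are polynomial. All solutions are then $2\pi$-periodic, although the kinetic energy is indefinite. For $n=3$, $f=-z^3/2$ and $g=0$, the potential is one eighth of the polynomial with $K=3$ above.

\medskip
The last example shows that no theory of integrals of bounded order covers the list. Let $\cA$ be any local Frobenius algebra of dimension $n\ge2$. Define $s$ by $\ve(sx)=x^0$, so that $s\in\gm$ and $s\gm=0$. The choice $U=\frac12X^2$, $\psi=-sX^{2k}$ gives
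\begin{equation}\label{high}
V=\tfrac12\langle x,x\rangle+(x^0)^{2k+1}.
\end{equation}

\begin{proposition}\label{order}
Among any $2n-1$ independent rational integrals of (\ref{high}) that are polynomial in the momenta, at least one has degree $\ge k$ in the momenta.
\end{proposition}
\begin{proof}
Write $x=x'+us$ and $p=p'+vs$, with $x',p'$ in a fixed complement of $\bC s$. Put
\[
h=x^0u+p^0v,\qquad j=x^0v-p^0u,\qquad\delta=x^0\partial_v-p^0\partial_u.
\]
Up to sign, $\delta$ is the hamiltonian field of $E^0$, so it commutes with $D$. The two fields are independent. Hence one of the given integrals, say $F$, has $\delta F\ne0$. Let $d$ be its degree in the momenta.

The polar set of $F$ is invariant under the flow and is defined by an equation on $x$ alone. It is therefore empty, and $F$ is a polynomial. Write
\[
F=\sum_{i=0}^Ja_i\,j^i,\qquad a_i\in\bC(x',p')[h],\qquad a_J\ne0.
\]
We have $\delta h=0$ and $\delta j=2E^0$, so $J\ge1$. Let $\deg$ denote the degree in the momenta. The leading parts $p^0v$ of $h$ and $j$ of $j$ are algebraically independent over $\bC(x',p')$. This gives $\deg a_i+i\le d$.

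The function $\delta^JF=J!\,(2E^0)^Ja_J$ is a nonzero polynomial integral. In particular $\deg a_J\ge-2J$. A generic trajectory meets the hyperplane $p^0=0$, so $\delta^JF$ does not vanish identically there. On this hyperplane it equals $(x^0)^J\partial_v^JF$. Hence $J\le d$.

The variables $x',p'$ move as a harmonic oscillator with frequency one, and $Dj=-(2k+1)(x^0)^{2k+1}$. Using also the conservation of $H$, we find that the flow for time $\pi$ is
\[
(x',p',h,j)\mapsto\big(-x',\,-p',\,h+2(x^0)^{2k+1},\,j+\chi\big),
\]
where
\[
\chi=-(2k+1)\int_0^\pi(x^0\cos t+p^0\sin t)^{2k+1}dt,\qquad\deg\chi=2k+1.
\]
Let $a^*$ denote the result of this substitution in a function $a(x',p',h)$. It has the same degree as $a$. Since $F$ is invariant, the coefficients of $j^{J-1}$ give $a_{J-1}=a_{J-1}^*+J\chi a_J^*$. Therefore
\[
2k+1-2J\le\deg(\chi a_J)\le\deg a_{J-1}\le d-J+1,
\]
and so $2k\le d+J\le2d$.
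\end{proof}

\section{Conclusions}
For rational potentials of Cartesian type, maximal superintegrability is decided by the periods of one algebra-valued differential on each local summand. The solutions are the nilpotent deformations (\ref{dress}) of the four potentials (\ref{table}), together with the deformations (II) of free motion. Each system is birationally and canonically equivalent to its undeformed model, and each stays maximally superintegrable after quantization.

Case (II) is described by finitely many explicit equations, and we have not parametrized their solutions. The necessity part of Theorem \ref{main} concerns rational integrals and says nothing about transcendental ones. The Kepler and Calogero systems are in general not of Cartesian type, and the questions about them in \cite{ts97} are not treated here.

\end{document}
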